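\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\BB}{\dot{B}}
\newcommand{\Dj}{\dot{\Delta}_j}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[One-sided bounds on two diagonal entries]{Endpoint Regularity for the Navier--Stokes System with One-sided Bounds on Two Diagonal Entries of the Velocity Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strong solution of the three-dimensional Navier--Stokes system cannot blow up as long as the positive parts of $\partial_1u^1$ and $\partial_2u^2$ belong to $L^p_tL^q_x$, with $2/p+3/q=2$ and $3/2\le q<\infty$. The same holds for the negative parts. The endpoint $L^\infty_tL^{3/2}_x$ is included, with no smallness condition, and in this case the criterion is also local in space. This settles the limiting case of a criterion of Penel and Pokorn\'y, and shows that only one sign is needed in their hypothesis. The endpoint proof rests on a sublinear estimate for the flux of energy through infinite tubes parallel to the coordinate axes.
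\end{abstract}

\maketitle

\section{Introduction}

\noindent
A viscous incompressible fluid can become singular only if its velocity gradient grows at a rate fixed by the scaling of the equations. It is natural to ask which entries of the gradient have to grow, and with which sign. We study this question for the Cauchy problem
\begin{equation}\label{NS}
\begin{cases}
\;\partial_tu+u\cdot\nabla u-\Delta u+\nabla\Pi=0 & \RR_+\times\RR^3,\\
\;\Div u=0 & \RR_+\times\RR^3,\\
\;u_{|t=0}=\bar u & \RR^3.
\end{cases}
\end{equation}
The unknowns are the velocity $u=(u^1,u^2,u^3)$ and the pressure $\Pi$. We call $u^h=(u^1,u^2)$ the horizontal part of the velocity and $u^3$ the vertical part. Repeated indices are never summed. The diagonal entry $\partial_iu^i$ is the rate at which the fluid is stretched along the $i$-th axis, and it is negative where the fluid is compressed along that axis.

\subsubsection*{Some Developments in the Regularity Criteria}
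The scale invariant spaces for $\nabla u$ are $L^p_tL^q_x$ with
\begin{equation}\label{line}
\frac2p+\frac3q=2,\qquad \frac32\le q\le\infty .
\end{equation}
We recall the results which are closest to ours, and refer to Miller's survey \cite{Mi} for a fuller account.

\noindent
In \cite{BdV} Beir\~ao da Veiga proves regularity when the whole gradient belongs to such a space with $q>3/2$. The case $q=3/2$ follows from the theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS} on solutions bounded in $L^3_x$. That theorem has been extended to critical Besov spaces by Gallagher, Koch and Planchon \cite{GKP} and by Albritton and Barker \cite{AB}.

\noindent
In \cite{CC} Chae and Choe use only two components of the vorticity, and in \cite{KZ} Kukavica and Ziane use only $\partial_3u$. In \cite{NP} Neustupa and Penel use the positive part of the middle eigenvalue of the strain. These criteria require $q>3/2$, and \cite{Mi} records the endpoint as an open question for the first two.

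\noindent
Critical conditions on one velocity component, with a finite exponent in time, are given in \cite{CZ,WWZ} and recently in \cite{GXZ}. The conditions on a single entry of $\nabla u$, such as the one of Cao and Titi \cite{CT}, are subcritical.

\noindent
In \cite{WZ} Wang and Zhang obtain an endpoint criterion which treats $u^h$ and $u^3$ differently. Every component still has to be bounded in some critical space.

\noindent
In \cite{PP} Penel and Pokorn\'y show that it is enough to control two diagonal entries, say $\partial_1u^1$ and $\partial_2u^2$, in the spaces \eqref{line} with $q>3/2$. This is the closest earlier result. It comes from an $H^1$ estimate, which uses both signs of the two entries and which closes at $q=3/2$ only if their norm is small. We are not aware of an earlier version without either restriction.

\noindent
A different group of results constructs global solutions whose vertical velocity is large; see \cite{HPZ}, \cite{DA} and, recently, \cite{Fu}. Our starting point is the argument that De Anna \cite{DA}, following \cite{HPZ}, uses for a fluid with rough viscosity. He replaces $\partial_3u^3$ by $-\partial_1u^1-\partial_2u^2$. The large component then enters its own equation linearly, and the linear terms are absorbed by a weight. We use the same substitution, but we allow all three components to be large.

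\medskip
\noindent
Fix a sign $\sigma\in\{1,-1\}$ and set
\begin{equation}\label{defh}
h=h[u]:=(\sigma\partial_1u^1)_++(\sigma\partial_2u^2)_+ .
\end{equation}
Thus $h$ measures the stretching along the two horizontal axes if $\sigma=1$, and the compression if $\sigma=-1$. With $\sigma_1=\sigma_2=\sigma$ and $\sigma_3=-\sigma$, the substitution above gives
\begin{equation}\label{onesided}
\sigma_i\,\partial_iu^i\le h\qquad\text{for } i=1,2,3 .
\end{equation}
So each component satisfies a one-sided bound, of Oleinik type, along its own direction.

\begin{remark}
System \eqref{NS} is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. This map sends $h$ to $\lambda^2h(\lambda^2t,\lambda x)$ and preserves its $L^p_tL^q_x$ norm exactly when \eqref{line} holds. The system is also invariant under rotations, so any two fixed orthogonal directions can replace the horizontal axes.
\end{remark}

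\begin{definition}
Let $\bar u\in H^1(\RR^3)$ be divergence free. The \emph{strong solution} of \eqref{NS} is the unique maximal solution in $C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2)$. If $T^*<\infty$, we say that $x_0$ is a \emph{singular point} when $u$ is unbounded on $(T^*-r^2,T^*)\times B(x_0,r)$ for every small $r>0$.
\end{definition}

\noindent
For $0<t<T^*$ the strong solution is smooth in time with values in every $H^k$. If $T^*<\infty$, then by \cite{Le}
\begin{equation}\label{leray}
\lim_{t\to T^*}\|u(t)\|_{L^m}=\infty\qquad\text{for every } 3<m\le\infty .
\end{equation}

\subsubsection*{The non-endpoint case}
In the $L^{2q}$ estimate for $u^i$, the only nonlinear term is the integral of $\Pi|u^i|^{2q-2}\partial_iu^i$. The function $|u^i|^{2q-2}\partial_iu^i$ has zero integral on every line parallel to the $i$-th axis. Its two signs therefore carry the same mass on each line, and \eqref{onesided} controls both. The price is that the pressure has to be bounded uniformly along the line. This leads to our first result.

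\begin{theorem}\label{T1}
Let $3/2<q<\infty$ and let $p$ be given by \eqref{line}. There is a constant $C$, depending only on $q$, such that every strong solution satisfies
\begin{equation}\label{T1est}
\|u(t)\|_{L^{2q}}\le C\|u(t_0)\|_{L^{2q}}\exp\Big\{C\int_{t_0}^t\|h(s)\|_{L^q}^p\dd s\Big\},\qquad 0<t_0<t<T^*.
\end{equation}
In particular, if $T^*<\infty$ then $\int_{t_0}^{T^*}\|h(s)\|_{L^q}^p\dd s=\infty$ for both choices of $\sigma$.
\end{theorem}

\subsubsection*{The endpoint case}
When $q=3/2$, a linear estimate is of no use unless $h$ is small, so we look for a sublinear one. Suppose that $u^3$ has size $A\gg1$ on a vertical column of width one, and that $\|h\|_{L^{3/2}}\le1$. Then \eqref{onesided} forces the column to have height at least of order $A^3$. Large values of $u^3$ thus carry much energy in an infinite vertical tube. The flux of energy through the wall of that tube contains a factor $u^1$ or $u^2$, and these components can be large only on horizontal columns, which cross the tube and leave it. By treating the three families of tubes together, we bound the flux by the power $24/25$ of the energy. This gives our main result.

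\begin{theorem}\label{T2}
There is an absolute constant $C$ with the following property. Let $u$ be a strong solution, let $T<T^*$, and suppose that $\|h(t)\|_{L^{3/2}}\le M$ on $[0,T]$. Then
\begin{equation}\label{T2est}
\sup_{0\le t\le T}\|u(t)\|_{\BB^{-1/2}_{6,6}}\le C M^{1/3}\big(\|\bar u\|_{\dot H^{1/2}}+M^{27/2}\big)^{2/3}.
\end{equation}
Moreover, if $T^*<\infty$ then, for both choices of $\sigma$,
\[
\limsup_{t\to T^*}\big\|(\sigma\partial_1u^1)_+(t)+(\sigma\partial_2u^2)_+(t)\big\|_{L^{3/2}(\RR^3)}=\infty .
\]
\end{theorem}

\noindent
The norm has to grow near each singular point.

\begin{theorem}\label{T3}
Let $T^*<\infty$ and let $x_0$ be a singular point. Then, for every $\delta>0$ and both choices of $\sigma$,
\[
\limsup_{t\to T^*}\|h(t)\|_{L^{3/2}(B(x_0,\delta))}=\infty .
\]
\end{theorem}

\begin{remark}
The bound \eqref{T2est} depends on the equation: at a fixed time, $h$ controls neither the velocity nor the other sign of the diagonal entries. To see this, take $\sigma=1$ and $v=(\partial_3\Psi,0,-\partial_1\Psi)$, so that $h[v]=(\partial_1\partial_3\Psi)_+$.

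For $\Psi=\varepsilon^{-1/3}\varphi(x_1,x_2,\varepsilon x_3)$, with $0\ne\varphi\in C_c^\infty$, the norm $\|\partial_1\partial_3\Psi\|_{L^{3/2}}$ does not depend on $\varepsilon$. On the other hand, $v^3$ has size $\varepsilon^{-1/3}$ even in $\BB^{-1}_{\infty,\infty}$. Adding copies with permuted axes makes all three components large.

Next let $\Psi=N^{-1}g(x_1)\eta(x_2)g(-x_3)$, where $\eta\ge0$ is a fixed bump and $g$ is a smooth sawtooth with $\|(g')_+\|_{L^q}=1$ and $\|(g')_-\|_{L^q}=N$. Then $\|h[v]\|_{L^q}$ stays bounded as $N\to\infty$, while $\|\partial_1v^1\|_{L^q}$ has size $N$.
\end{remark}

\begin{remark}
The middle eigenvalue of the strain is the minimum, over all planes, of the largest eigenvalue of the strain restricted to the plane. For the horizontal plane, this largest eigenvalue dominates $\partial_1u^1$ and $\partial_2u^2$. Hence Theorem \ref{T2} with $\sigma=1$ contains the endpoint of the criterion of \cite{NP} in the special case where the plane is kept fixed.
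\end{remark}

\noindent
Section 2 collects the quoted results and two elementary lemmas. In Section 3 we estimate the pressure term, and in Section 4 we deduce Theorem \ref{T1}. Section 5 contains the bound for the energy in tubes, and Section 6 the proofs of Theorems \ref{T2} and \ref{T3}. The flux inequality is proved in the appendix.

\begin{remark}
Our arguments do not cover $q=\infty$ in Theorem \ref{T1}. They also need the same sign for both entries, since otherwise \eqref{onesided} fails for $i=3$. They give no critical criterion for a single entry, and no endpoint criterion for the middle eigenvalue itself.
\end{remark}

\section{Preliminaries}

\noindent
For $i\in\{1,2,3\}$ we denote by $x_i^\perp\in\RR^2$ the two coordinates other than $x_i$, and we set
\[
\|f\|_{L^a_\perp L^b_i}:=\big\|\,\|f\|_{L^b(\dd x_i)}\big\|_{L^a(\dd x_i^\perp)} .
\]
We write $\jap{y}=(1+|y|^2)^{1/2}$, and $q'$ for the conjugate exponent of $q$. The operators $\Dj$ are the homogeneous Littlewood--Paley blocks, $\mathcal M$ is the Hardy--Littlewood maximal operator and $R_k$ are the Riesz transforms. The pressure in \eqref{NS} is
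\[
P[u]:=\sum_{k,l}R_kR_l(u^ku^l).
\]
For Besov spaces we refer to \cite{BCD}. We shall use the equivalence (\cite[Theorem 2.34]{BCD})
\begin{equation}\label{caloric}
\|f\|^6_{\BB^{-1/2}_{6,6}}\simeq\int_0^\infty\tau^{3/2}\|e^{\tau\Delta}f\|_{L^6}^6\frac{\dd\tau}{\tau}.
\end{equation}

\noindent
The weight $\jap{y}^{-3/2}$ belongs to the Muckenhoupt class $A_1(\RR^2)$, because $3/2<2$. Averages over cubes of a function of $x_3^\perp$ are averages over squares, so $\jap{x_3^\perp}^{-3/2}$ belongs to $A_1(\RR^3)$. The classical weighted inequalities \cite[Chapter 7]{Gr} then give the following statement.

\begin{theorem}\label{weights}
Let $\dd\mu:=\jap{x_3^\perp}^{-3/2}\dd x$. The operators $\mathcal M$ and $R_k$ are bounded on $L^r(\mu)$ for every $1<r<\infty$.
\end{theorem}\noindent
We also quote the criterion of Albritton and Barker, in the form given in \cite[Section 1.1.1]{AB} and in the comments which follow its statement there.

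\begin{theorem}\label{ABthm}
Let $0<T<\infty$, let $\bar v\in L^\infty$ be divergence free, and let $F\in L^\infty(0,T;L^m)$ with $3<m<\infty$. Let $v$ be a mild solution of the Navier--Stokes system with datum $\bar v$ and force $\Div F$, bounded on $(0,T')\times\RR^3$ for every $T'<T$. Assume that $v(t_n)$ is bounded in $\BB^{-1+3/r}_{r,\infty}$ for some $3<r<\infty$ and some sequence $t_n\uparrow T$. Assume also that $v(T)$ belongs to the closure of the Schwartz class in $\BB^{-1}_{\infty,\infty}$. Then $v\in L^\infty((0,T)\times\RR^3)$.
\end{theorem}

\begin{cor}\label{ABcor}
The last two assumptions of Theorem \ref{ABthm} hold if $v(t)$ is bounded in $\BB^{-1/2}_{6,6}$ for $t<T$.
\end{cor}

\begin{proof}
Take $r=6$. The distributional limit $v(T)$ belongs to $\BB^{-1/2}_{6,6}$ by Fatou's lemma. This space embeds in $\BB^{-1}_{\infty,\infty}$, and Schwartz functions are dense in it.
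\end{proof}

\noindent
A \emph{tube} of radius $r$ is a set $\Tt=\{x\in\RR^3:|x_i^\perp-a|<r\}$, with $a\in\RR^2$ and $i\in\{1,2,3\}$. We define the scale invariant norm
\[
[f]^2:=\sup\Big\{\frac1r\int_{\Tt}|f|^2\dd x\;:\;r>0,\ \Tt\text{ a tube of radius }r\Big\}.
\]
Summing over the tubes of radii $2^lr$, $l\ge0$, we obtain
\begin{equation}\label{tails}
\int_{\RR^3}\Big\langle\frac{x_i^\perp-a}{r}\Big\rangle^{-3/2}|f|^2\dd x\le Cr[f]^2 .
\end{equation}

\begin{lemma}\label{tubelemma}
We have $[f]\le C\|f\|_{\dot H^{1/2}}$. Moreover, for $\tau>0$ and $i=1,2,3$,
\[
\|e^{\tau\Delta}f\|_{L^\infty_\perp L^2_i}\le C\tau^{-1/4}[f].
\]
\end{lemma}

\begin{proof}
On each plane $x_i=\text{const}$, H\"older's inequality and the embedding $\dot H^{1/2}(\RR^2)\hookrightarrow L^4(\RR^2)$ bound the integral of $|f|^2$ over a disc of radius $r$ by $Cr\|f(x_i,\cdot)\|^2_{\dot H^{1/2}(\RR^2)}$. Integration in $x_i$ gives the first claim.

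For the second, we use $|e^{\tau\Delta}f|^2\le e^{\tau\Delta}|f|^2$ and integrate along the line $x_i^\perp=a$. The result is at most
\[
\frac1{4\pi\tau}\int_{\RR^3}e^{-|y_i^\perp-a|^2/(4\tau)}|f(y)|^2\dd y\le C\tau^{-1/2}[f]^2 ,
\]
by \eqref{tails} with $r=\sqrt\tau$.
\end{proof}

\noindent
The next lemma is a one-sided form of the Gagliardo--Nirenberg inequality on the line.

\begin{lemma}\label{oneD}
Let $1<q<\infty$, $g\in C^1(\RR)\cap L^2(\RR)$ and $0\le k\in L^q(\RR)$. If either $g'\le k$ on $\RR$ or $-g'\le k$ on $\RR$, then
\[
\|g\|_{L^\infty}^{3q-2}\le C\|k\|_{L^q}^q\|g\|_{L^2}^{2q-2}.
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $-g$ if necessary, we assume $g'\le k$. For $y<x<z$ we have
\[
g(x)\le g(y)+\int_y^xk,\qquad -g(x)\le-g(z)+\int_x^zk .
\]
Averaging over $y\in(x-\ell,x)$ and $z\in(x,x+\ell)$ gives
\[
|g(x)|\le\ell^{-1/2}\|g\|_{L^2}+\ell^{1-1/q}\|k\|_{L^q},
\]
and it remains to optimize in $\ell>0$.
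\end{proof}

\section{The non-endpoint case: the pressure term}

\noindent
In this section we work at a fixed time. The following estimate is the one that H\"older's inequality would give if $|\partial_iu^i|$ were bounded by $h$.

\begin{prop}\label{pressureprop}
Let $3/2<q<\infty$. Let $u$ belong to $H^k$ for every $k$, and suppose that \eqref{onesided} holds for some signs $\sigma_i$ and some $0\le h\in L^q$. Set $W^i:=|u^i|^{q-1}u^i$. Then, for $i=1,2,3$,
\begin{equation}\label{pressureest}
\int_{\RR^3}|P[u]|\,|u^i|^{2q-2}|\partial_iu^i|\dd x\le C\|h\|_{L^q}\|W\|_{L^2}^{2-\frac3q}\|\nabla W\|_{L^2}^{\frac3q}.
\end{equation}
\end{prop}

\begin{proof}
If $u$ and $h$ are replaced by $\kappa u(\lambda\,\cdot)$ and $\kappa\lambda h(\lambda\,\cdot)$, both sides of \eqref{pressureest} are multiplied by $\kappa^{2q+1}\lambda^{-2}$. We may therefore assume that
\[
\|W\|_{L^2}=\|\nabla W\|_{L^2}=1 .
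\]
Since $q>3/2$, we have $q'<2q$, so we can fix an exponent $a$ with
\[
\max\{q',3q/2\}<a<2q .
\]

\smallskip
\textsc{Step 1: The pressure along lines.} We claim that $P=P[u]$ satisfies
\begin{equation}\label{Plines}
\|P\|_{L^a_\perp L^\infty_i}\le C .
\end{equation}
The Sobolev embedding for $W$ gives $\|u\|_{L^m}\le C$ for $2q\le m\le6q$. Hence $u\otimes u$ is bounded in $L^a$ and in $L^{3q}$.

Let $\delta_yf:=f(\cdot+y)-f$. The inverse of the map $z\mapsto|z|^{q-1}z$ is H\"older continuous with exponent $1/q$, so $|\delta_yu^k|\le2|\delta_yW^k|^{1/q}$. It follows that $\|\delta_yu\|_{L^{2q}}\le C|y|^{1/q}$, and then that
\[
\|\delta_y(u\otimes u)\|_{L^{3q/2}}\le C\|u\|_{L^{6q}}\|\delta_yu\|_{L^{2q}}\le C|y|^{1/q}.
\]
The kernel of $\Dj$ has zero mean, and so $\|\Dj(u\otimes u)\|_{L^{3q/2}}\le C2^{-j/q}$. We interpolate this bound with the one in $L^{3q}$, giving it the weight $3q/a-1\in(0,1)$. Since the Riesz transforms are bounded on $L^a$, we obtain
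\[
\|\Dj P\|_{L^a}\le C\min\big\{1,\,2^{-j(\frac3a-\frac1q)}\big\}.
\]
Bernstein's inequality in the variable $x_i$ gives $\|\Dj P\|_{L^a_\perp L^\infty_i}\le C2^{j/a}\|\Dj P\|_{L^a}$. These bounds are summable over $j\in\ZZ$ because $2/a>1/q$. This proves \eqref{Plines}.

\smallskip
\textsc{Step 2: The two signs on a line.} The function $|u^i|^{2q-2}\partial_iu^i$ is a multiple of $\partial_i(|u^i|^{2q-2}u^i)$, so its integral in $x_i$ vanishes. Set $e(x_i^\perp):=\|W^i\|_{L^2(\dd x_i)}$. By \eqref{onesided} and H\"older's inequality, on almost every line,
\[
\int_\RR|u^i|^{2q-2}|\partial_iu^i|\dd x_i=2\int_\RR|u^i|^{2q-2}(\sigma_i\partial_iu^i)_+\dd x_i\le2\|h\|_{L^q(\dd x_i)}\,e^{2/q'}.
\]
Define $c$ by $1/c=1/q'-1/a>0$. By H\"older's inequality in $x_i^\perp$, the left-hand side of \eqref{pressureest} is at most
\[
2\|h\|_{L^q}\,\|P\|_{L^a_\perp L^\infty_i}\,\|e\|_{L^{2c/q'}(\RR^2)}^{2/q'} .
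\]
Now $\|e\|_{H^1(\RR^2)}\le\|W\|_{H^1(\RR^3)}\le C$ and $2<2c/q'<\infty$, so the last factor is bounded. Together with \eqref{Plines}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\noindent
We may assume that the integral in \eqref{T1est} is finite. We multiply the equation for $u^i$ by $|u^i|^{2q-2}u^i$ and integrate in space. The transport term vanishes, and
\[
\frac1{2q}\frac{\mathrm d}{\mathrm dt}\|W^i\|_{L^2}^2+\frac{2q-1}{q^2}\|\nabla W^i\|_{L^2}^2=(2q-1)\int_{\RR^3}P[u]\,|u^i|^{2q-2}\partial_iu^i\dd x .
\]
We sum over $i$ and apply Proposition \ref{pressureprop}. Since $1/p=1-3/(2q)$, Young's inequality gives
\[
\frac{\mathrm d}{\mathrm dt}\|W\|_{L^2}^2\le\lambda\|h\|_{L^q}^p\|W\|_{L^2}^2
\]
for some $\lambda=\lambda(q)$. Hence the weighted quantity
\[
\exp\Big\{-\lambda\int_{t_0}^t\|h(s)\|_{L^q}^p\dd s\Big\}\,\sum_i\|u^i(t)\|_{L^{2q}}^{2q}
\]
does not increase, which is \eqref{T1est}. The last assertion follows from \eqref{leray}, because $2q>3$. \qed

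\section{The endpoint case: energy in tubes}

\noindent
We first show, at a fixed time, that a one-sided bound and the tube norm together control a critical Besov norm. The power of the tube norm in these inequalities is less than one, and this is the source of the sublinear estimate.

\begin{prop}\label{static}
Let $f\in H^1(\RR^3)$ and $h\ge0$, and suppose that either $\partial_if\le h$ or $-\partial_if\le h$. Suppose also that $\|h\|_{L^{3/2}}\le M$ and $[f]\le\Lambda$, and set $K:=M^{3/5}\Lambda^{2/5}$. Then
\begin{equation}\label{blocks}
\|\Dj f\|_{L^{5/2}_\perp L^\infty_i}\le C2^{j/5}K,\qquad\|\Dj f\|_{L^\infty}\le C2^jK\qquad(j\in\ZZ),
\end{equation}
and
\begin{equation}\label{besov}
\|f\|_{\BB^{-1/2}_{6,6}}\le CM^{1/3}\Lambda^{2/3}.
\end{equation}
\end{prop}

\begin{proof}
Let $f_\tau:=e^{\tau\Delta}f$ and $h_\tau:=e^{\tau\Delta}h$. The heat kernel is positive, so the one-sided bound passes to $f_\tau$ and $h_\tau$. By Lemma \ref{oneD} with $q=3/2$ and Lemma \ref{tubelemma}, on each line parallel to the $i$-th axis,
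\[
\|f_\tau\|_{L^\infty(\dd x_i)}^{5/2}\le C\|h_\tau\|_{L^{3/2}(\dd x_i)}^{3/2}\,\tau^{-1/4}\Lambda .
\]
Integration in $x_i^\perp$ gives $\|f_\tau\|_{L^{5/2}_\perp L^\infty_i}\le C\tau^{-1/10}K$.

For $\tau=4^{-j}$ we have $\Dj f=\theta_j*f_\tau$, where $\theta_j=2^{3j}\theta(2^j\,\cdot)$ and $\theta$ is a fixed Schwartz function. The first bound in \eqref{blocks} follows from Minkowski's inequality, since $\|\theta_j\|_{L^1}=C$. The second follows from H\"older's inequality, since $\|\theta_j\|_{L^{5/3}_\perp L^1_i}=C2^{4j/5}$.

Lemma \ref{oneD} with $q=2$ gives, on each line,
\[
\int_\RR|f_\tau|^6\dd x_i\le\|f_\tau\|^4_{L^\infty(\dd x_i)}\|f_\tau\|^2_{L^2(\dd x_i)}\le C\|h_\tau\|^2_{L^2(\dd x_i)}\|f_\tau\|^4_{L^2(\dd x_i)} .
\]
Hence $\|f_\tau\|_{L^6}^6\le C\tau^{-1}\Lambda^4\|h_\tau\|_{L^2}^2$, by Lemma \ref{tubelemma}. By \eqref{caloric}, Plancherel's theorem and the embedding $L^{3/2}\hookrightarrow\dot H^{-1/2}$,
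\[
\|f\|^6_{\BB^{-1/2}_{6,6}}\le C\Lambda^4\int_0^\infty\tau^{1/2}\|h_\tau\|_{L^2}^2\frac{\dd\tau}\tau\le C\Lambda^4\|h\|^2_{\dot H^{-1/2}}\le C\Lambda^4M^2 .\qedhere
\]
\end{proof}

\noindent
We now bound the tube norm of a solution. In view of Theorem \ref{T3} we allow a force, and consider
\begin{equation}\label{forced}
\partial_tu+\Div(u\otimes u)-\Delta u+\nabla(P[u]+Q)=\Div F,\qquad\Div u=0,
\end{equation}
where $Q:=-\sum_{k,l}R_kR_lF^{kl}$.

The test function in the next proof is the two-dimensional backward heat kernel. Wang, Zhang and Zhang \cite{WZZ} use it on vertical tubes to obtain a criterion in which $u^h$ is small, and a one-dimensional analogue is used in \cite{WWZ}. Here nothing is small, and the flux is absorbed because it is sublinear.

\begin{prop}\label{tubeprop}
Let $u\in C([0,T];H^1)\cap L^2(0,T;H^2)$ solve \eqref{forced}, with $F\in L^4(0,T;L^2)\cap L^2(0,T;H^1)$. Suppose that \eqref{onesided} holds for some signs $\sigma_i$ and some $h\ge0$ with $\|h(t)\|_{L^{3/2}}\le M$ on $[0,T]$. Then
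\[
\sup_{0\le t\le T}[u(t)]\le C\big(\|u(0)\|_{\dot H^{1/2}}+\|F\|_{L^4_tL^2_x}+M^{27/2}\big),
\]
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
Let $\Lambda$ be the smallest number such that
\begin{equation}\label{defLambda}
\int_{\Tt}|u(t_0)|^2\dd x+\int_{(t_0-r^2)_+}^{t_0}\int_{\Tt}|\nabla u|^2\dd x\dd t\le\Lambda^2r
\end{equation}
for every $t_0\in[0,T]$, every $r>0$ and every tube $\Tt$ of radius $r$, in any of the three directions. This number is finite: by Lemma \ref{tubelemma} and H\"older's inequality in time,
\[
\Lambda^2\le C\|u\|^2_{L^\infty_t\dot H^{1/2}_x}+\|\nabla u\|^2_{L^4_tL^2_x}.
\]
Set $K:=M^{3/5}\Lambda^{2/5}$ and $N:=\|F\|_{L^4_tL^2_x}$.

\smallskip
\textsc{Step 1: The weighted energy identity.} Fix $t_0$, $r$ and $\Tt$. The hypotheses are invariant under translations and under permutations of the axes, so we may take $\Tt=\{|x_3^\perp|<r\}$. Define
\[
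\rho(t):=(r^2+t_0-t)^{1/2},\qquad\phi(t,x):=\rho^{-2}\exp\big\{-|x_3^\perp|^2/(4\rho^2)\big\}.
\]
Then $(\partial_t+\Delta)\phi=0$ and $\partial_3\phi=0$. The function $\phi$ and its derivatives are bounded, so we can test \eqref{forced} with $2\phi u$. This gives
\begin{equation}\label{energy}
\int|u(t_0)|^2\phi(t_0)\dd x+2\int_0^{t_0}\!\!\int|\nabla u|^2\phi\dd x\dd t=\int|u(0)|^2\phi(0)\dd x+\int_0^{t_0}(I+J)\dd t,
\end{equation}
where
\begin{align*}
I&:=\int\big(|u|^2+2P[u]\big)\big(u^1\partial_1\phi+u^2\partial_2\phi\big)\dd x,\\
J&:=2\int Q\,u\cdot\nabla\phi\dd x-2\int F:\nabla(\phi u)\dd x .
\end{align*}
On $\Tt$ we have $\phi\ge cr^{-2}$ for $t_0-r^2\le t\le t_0$. Hence the left-hand side of \eqref{energy} is at least $cr^{-2}$ times that of \eqref{defLambda}. By \eqref{tails} and Lemma \ref{tubelemma}, and since $\rho(0)\ge r$,
\begin{equation}\label{initial}
\int|u(0)|^2\phi(0)\dd x\le Cr^{-1}\|u(0)\|^2_{\dot H^{1/2}} .
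\end{equation}

\smallskip
\textsc{Step 2: The flux at one scale.} For $R>0$ let $S_R:=\{t\in[0,t_0]:R\le\rho(t)<2R\}$. We claim that
\begin{equation}\label{onescale}
\int_{S_R}\big(|I|+|J|\big)\dd t\le\frac CR\big(K^{9/5}\Lambda^{6/5}+N\Lambda\big).
\end{equation}
Replace $u$ by $Ru(R^2t,Rx)$, and replace each of $h$, $F$, $\phi$ by $R^2$ times its value at $(R^2t,Rx)$. The numbers $M$, $\Lambda$ and $N$ do not change, while the integral in \eqref{onescale} is multiplied by $R$. So it suffices to treat $R=1$.

The set $S_1$ is an interval of length at most $3$. On it, $\phi$ and its spatial derivatives up to order two are bounded by $C\jap{x_3^\perp}^{-3}$. Let
\[
Y(t)^2:=\int\big(|u(t)|^2+|\nabla u(t)|^2\big)\dd\mu .
\]
We apply \eqref{defLambda} to the tubes $\{|x_3^\perp|<2^l\}$, $l\ge1$, whose time windows have length $4^l>3$. This gives
\begin{equation}\label{Ybound}
\int_{S_1}Y^2\dd t\le C\sum_{l\ge1}2^{-3l/2}\,2^l\Lambda^2\le C\Lambda^2 .
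\end{equation}
At each time $[u(t)]\le\Lambda$, so Proposition \ref{static} applies to each component $u^i$ in its own direction. Lemma \ref{flux} then gives
\[
|I|\le CK^{9/5}Y^{6/5}.
\]
By Theorem \ref{weights},
\begin{equation}\label{Jbound}
|J|\le C\|F\|_{L^2(\mu)}Y\le C\|F\|_{L^2}Y .
\end{equation}
H\"older's inequality in time and \eqref{Ybound} now prove \eqref{onescale}.

\smallskip
\textsc{Step 3: Absorption.} The sets $S_R$ with $R=2^kr$, $k\ge0$, cover $[0,t_0]$, and the sum of $1/R$ over these values is $2/r$. We insert \eqref{initial} and \eqref{onescale} in \eqref{energy}, multiply by $r$, and take the supremum over $t_0$ and over all tubes. Since $K^{9/5}\Lambda^{6/5}=M^{27/25}\Lambda^{48/25}$, we obtain
\[
\Lambda^2\le C\big(\|u(0)\|^2_{\dot H^{1/2}}+N\Lambda+M^{27/25}\Lambda^{48/25}\big).
\]
The number $\Lambda$ is finite and $48/25<2$, so Young's inequality gives
\[
\Lambda^2\le C\big(\|u(0)\|^2_{\dot H^{1/2}}+N^2+M^{27}\big).\qedhere
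\]
\end{proof}

\begin{remark}
A variable viscosity $\nu$, as in \cite{DA}, corresponds to $F=(\nu-1)(\nabla u+{}^{\mathrm t}\nabla u)$. The first inequality in \eqref{Jbound} then gives $|J|\le C\|\nu-1\|_{L^\infty}Y^2$, which is absorbed in Step 3 when $\|\nu-1\|_{L^\infty}$ is small. For solutions in the class of Proposition \ref{tubeprop}, the tube norm is therefore bounded independently of the derivatives of $\nu$.
\end{remark}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{onesided} we can apply Proposition \ref{tubeprop} with $F=0$. This gives
\[
[u(t)]\le C\big(\|\bar u\|_{\dot H^{1/2}}+M^{27/2}\big)\qquad\text{on }[0,T].
\]
Inequality \eqref{besov}, applied to each component, gives \eqref{T2est}.

Suppose now that $T^*<\infty$ and that $\|h(t)\|_{L^{3/2}}$ is bounded on $[t_1,T^*)$ for some $0<t_1<T^*$. We take $u(t_1)$ as the initial datum. The right-hand side of \eqref{T2est} does not depend on $T$, so $u(t)$ is bounded in $\BB^{-1/2}_{6,6}$ on $[t_1,T^*)$. By Theorem \ref{ABthm} and Corollary \ref{ABcor}, $u$ is bounded on $(t_1,T^*)\times\RR^3$. This contradicts \eqref{leray}.
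\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use the localization of Neustupa and Penel \cite{NP}. Let $x_0=0$, and suppose that $\|h(t)\|_{L^{3/2}(B(0,\delta))}$ is bounded for $t$ close to $T^*$.

\smallskip
\textsc{Step 1: A regular shell.} The set of singular points is closed, and its one-dimensional Hausdorff measure is zero \cite{CKN,LS}. Hence the distances from $0$ of the singular points in $\overline{B(0,\delta)}$ form a compact null set. So there is a shell $A=\{r_1<|x|<r_2\}$, with $0<r_1<r_2<\delta$, whose closure contains no singular point.

By compactness, $u$ is bounded near $\overline A$ for $t$ close to $T^*$. By interior regularity \cite{Se}, all its spatial derivatives are bounded in a smaller neighbourhood $U$ of $\overline A$.

The same is true of $P[u]$ on $\overline A$. Indeed, split $u\otimes u$ with a cut-off supported in $U$ and equal to one near $\overline A$. The inner part is bounded in every $H^k$. The outer part is bounded in $L^1$ by the energy inequality, and it is integrated against a kernel which is bounded, with all its derivatives, away from the origin.

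By the equation, $\partial_tu$ and its spatial derivatives are also bounded on $\overline A$. We fix $t_1\in(0,T^*)$ such that all these bounds, and the bound for $h$, hold on $[t_1,T^*)$.

\smallskip
\textsc{Step 2: The truncated solution.} Let $\chi\in C_c^\infty(B(0,r_2))$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\overline{B(0,r_1)}$. Let $\mathcal B$ be the Bogovskii operator on $A$ \cite[Section III.3]{Ga}. It is a linear right inverse of the divergence, it maps functions in $C_c^\infty(A)$ with zero mean to $C_c^\infty(A)$, and it is bounded from $H^k_0$ to $H^{k+1}_0$ for every $k$. The function $u\cdot\nabla\chi=\Div(\chi u)$ has zero mean, so we can set
\[
v:=\chi u-\mathcal B(u\cdot\nabla\chi),\qquad f:=\partial_tv+\Div(v\otimes v)-\Delta v+\nabla(\chi P[u]).
\]
Then $\Div v=0$, and $v=u$ in $B(0,r_1)$. The function $f$ vanishes outside $\overline A$, and by Step 1 it is bounded on $[t_1,T^*)\times\RR^3$. Therefore $f=\Div F$, where $F:=\nabla\Delta^{-1}f$ is bounded in $H^1\cap L^\infty$ uniformly in time.

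Taking the divergence identifies $\chi P[u]$ with $P[v]+Q$. Thus $v$ is a smooth, compactly supported solution of \eqref{forced}, and in particular a mild solution. By Step 1 again,
\[
h[v]\le\chi\,h[u]+C\mathbf 1_A ,
\]
so $h[v]$ is bounded in $L^{3/2}(\RR^3)$ on $[t_1,T^*)$.

Proposition \ref{tubeprop} and \eqref{besov} show that $v(t)$ is bounded in $\BB^{-1/2}_{6,6}$ on $[t_1,T^*)$. By Theorem \ref{ABthm} and Corollary \ref{ABcor}, $v$ is bounded up to time $T^*$. Since $v=u$ near the origin, the origin is not a singular point, which is a contradiction.
\end{proof}

\appendix
\section{The flux inequality}

\noindent
The pointwise estimate \eqref{pointwise} below is a known form of the refined Sobolev inequality; compare \cite{MS}. Seregin and Zhou \cite{SZ} use inequalities of this type to bound the scaled energies of solutions which are bounded in $\BB^{-1}_{\infty,\infty}$.

\begin{lemma}\label{flux}
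Let $u\in H^1(\RR^3)$ be a vector field such that, for all $j\in\ZZ$ and $i=1,2,3$,
\begin{equation}\label{hyp}
\|\Dj u^i\|_{L^{5/2}_\perp L^\infty_i}\le2^{j/5}K,\qquad\|\Dj u^i\|_{L^\infty}\le2^jK .
\end{equation}
Let $\psi$ satisfy $|\psi|+|\nabla\psi|\le\jap{x_3^\perp}^{-3}$, and set $Y^2:=\int(|u|^2+|\nabla u|^2)\dd\mu$. Then, for $k=1,2$,
\[
\Big|\int_{\RR^3}\big(|u|^2+2P[u]\big)\,u^k\,\psi\dd x\Big|\le CK^{9/5}Y^{6/5}.
\]
\end{lemma}

\begin{proof}
We write $w:=\jap{x_3^\perp}$ and $G:=(|u|^2+2P[u])\psi$.

\smallskip
\textsc{Step 1: Bounds for $G$.} We have $|\Dj u|\le C\min\{2^jK,\,2^{-j}\mathcal M(|\nabla u|)\}$ at every point. Summing over $j$, we get
\begin{equation}\label{pointwise}
|u|^2\le CK\,\mathcal M(|\nabla u|).
\end{equation}
By Theorem \ref{weights}, $\|u\|^2_{L^4(\mu)}\le CKY$. H\"older's inequality then gives
\[
\big\||u|^2+|u||\nabla u|\big\|_{L^{4/3}(\mu)}\le C\|u\|_{L^4(\mu)}Y\le CK^{1/2}Y^{3/2}.
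\]
The Riesz transforms commute with derivatives, and they are bounded on $L^2(\mu)$ and $L^{4/3}(\mu)$. Moreover $w(|\psi|+|\nabla\psi|)\le w^{-2}$. It follows that
\begin{equation}\label{Gbounds}
\|wG\|_{L^2}\le CKY,\qquad\|wG\|_{L^{4/3}}+\|w\nabla G\|_{L^{4/3}}\le CK^{1/2}Y^{3/2}.
\end{equation}

\smallskip
\textsc{Step 2: Dyadic decomposition.} Write $u^k=\sum_{j\ge0}f_j$, where $f_0:=\sum_{l\le0}\dot\Delta_lu^k$ and $f_j:=\Dj u^k$ for $j\ge1$. Since $k\ne3$, we have $w\ge\jap{x_k}$, and $\jap{x_k}^{-5/2}$ is integrable in $x_k$. Hence the first bound in \eqref{hyp} gives
\begin{equation}\label{fj}
\|w^{-1}f_j\|_{L^{5/2}}\le C\|f_j\|_{L^{5/2}_\perp L^\infty_k}\le C2^{j/5}K\qquad(j\ge0).
\end{equation}

Let $G_j$ be the image of $G$ under a smooth, real and even Fourier multiplier which equals one on the spectrum of $f_j$. For $j=0$ we take the multiplier supported in a ball. For $j\ge1$ we take the dilate by $2^j$ of a fixed multiplier supported in an annulus. Both $u^k$ and $G$ belong to $L^2$, so
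\[
\int u^kG\dd x=\sum_{j\ge0}\int f_jG_j\dd x .
\]
Each $G_j$ is the convolution of $G$ with a kernel $2^{3j}\theta(2^j\,\cdot)$. For $j\ge1$, it is also $2^{-j}$ times the convolution of $\nabla G$ with such a kernel. The Schwartz functions $\theta$ which occur are finite in number. Since $w(x)\le2w(y)\jap{x-y}$, these convolutions are bounded for the norms $\|w\,\cdot\|_{L^r}$, uniformly in $j\ge0$. Hence \eqref{Gbounds} gives
\[
\|wG_j\|_{L^2}\le CKY,\qquad\|wG_j\|_{L^{4/3}}\le C2^{-j}K^{1/2}Y^{3/2}.
\]
By H\"older's inequality,
\[
\|wG_j\|_{L^{5/3}}\le\|wG_j\|_{L^{4/3}}^{2/5}\|wG_j\|_{L^2}^{3/5}\le C2^{-2j/5}K^{4/5}Y^{6/5}.
\]
Together with \eqref{fj}, this yields $|\int f_jG_j\dd x|\le C2^{-j/5}K^{9/5}Y^{6/5}$. Summing over $j\ge0$ proves the lemma.
\end{proof}

\end{document}
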